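\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Nodal Hyperplane Sections of K3 Surfaces]
{Degenerations of K3 Surfaces, Nodal Hyperplane Sections, and the Corank One Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to nodal curves the corank one theorem and the uniqueness theorem of Ciliberto, Lopez and Miranda. For nodal hyperplane sections of geometric genus $g$ of prime $K3$ surfaces of genus $p$, we prove that the map to $\cM_g$ has maximal rank on a component of the universal Severi variety, with exactly three exceptions: $(p,g)=(10,10)$, $(12,11)$, $(12,12)$. For $p\geq 13$ maximal rank holds in every multiple of the hyperplane class. For $p\ge g\geq 56$ we also find a component on which the normalization of the general curve determines the surface.
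\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(X,H)$ be a general complex prime $K3$ surface of genus $p$, so that $H$ is primitive and $H^2=2p-2$. For a smooth curve $C\in|H|$ the Gaussian map
\[
\phi_C:\textstyle\bigwedge^2H^0(K_C)\to H^0(K_C^3)
\]
is not surjective \cite{Wa}, because its image is annihilated by the class $e\in H^1(K_C^{-2})$ of the normal bundle sequence \cite{BM}. C. Ciliberto, A. Lopez and R. Miranda \cite{CLM} proved that if $p=11$ or $p\geq13$ and $C$ is general, then $\phi_C$ has corank one and $C$ determines $X$. For $p\ge 11$ the corank equals $1+h^1(\Omega^1_X(H))$ \cite[Corollary 2.8]{CDS}, so their corank one theorem is equivalent to
\[
H^1(X,\Omega^1_X(H))=0 .
\]
By work of S. Feyzbakhsh \cite{Fe}, this vanishing is now known for every surface of Picard number one in the same range (see \cite{To}).

We ask how many nodes the hyperplane section can acquire before these statements fail. Let $\cV_{p,m,g}$ be the universal Severi variety of pairs $(X,\Gamma)$, where $\Gamma\in|mH|$ is irreducible and nodal of geometric genus $g\ge2$. It has dimension $g+19$, and normalization defines a moduli map
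\[
\psi:\cV_{p,m,g}\to\cM_g .
\]
If $N$ is the set of nodes, the kernel of $d\psi$ has dimension $h^1(\Omega^1_X(mH)\otimes I_N)$. This number is at least $22-2g$, and at least $h^1(\Omega^1_X(mH))$.

Our first result (Theorem \ref{rank}) is that for all $p\geq13$, $m\geq1$ and $g$,
\[
h^1(X,\Omega^1_X(mH)\otimes I_N)=\max(0,22-2g)
\]
at the general point of a component of $\cV_{p,m,g}$. The case $m=1$, $N=\emptyset$ is the corank one theorem. Thus the vanishing survives $p-11$ nodes, which is the largest number possible. In particular, a general curve of genus $11$ is the normalization of a nodal hyperplane section of a prime $K3$ surface of genus $p$, for every $p\geq 13$. For $m=1$ we treat all $p\ge3$, and maximal rank fails exactly for $(p,g)=(10,10)$, $(12,11)$ and $(12,12)$.

The rank of $\psi$ was studied for $p\leq 11$ by F. Flamini, A. Knutsen, G. Pacienza and E. Sernesi \cite{FKPS}. The closest earlier results are those of Ciliberto, Flamini, C. Galati and Knutsen \cite{CFGK} and of M. Kemeny \cite{Ke}. Like ours, they concern a suitable component. For $m=1$, it is shown in \cite{CFGK} that $\psi$ is dominant for $g\leq7$ and generically finite for $g\geq15$; the optimal range is reached there for $m\geq5$ and $p\ge7$. Kemeny obtains generic finiteness from a threshold between $12$ and $15$, depending on $p$ modulo $6$. We quote \cite{CFGK} for $g\leq 7$.

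Our second result concerns uniqueness. The Gaussian map of the normalization is of no use here, since in large genus it is already surjective for one node \cite{Se}. We replace it by the multiplication of $H^0(K_C)$ with the conormal space to the image of $\psi$. For $m=1$ and $p\geq g\geq56$ we prove that, on a component, this map has corank one (Theorem \ref{corank}) and the normalization determines the surface (Theorem \ref{unique}). We know of no earlier birationality statement for $\psi$ when n odes are present. The bound $56$ is independent of $p$, but we do not believe it is sharp; we expect uniqueness for $g\geq12$, $p\ge13$, and have not proved it.

As in \cite{CLM}, the curve degenerates to a planar graph curve inside a Type III degeneration of the surface. We start from one of the flat spheres studied by W. Thurston \cite{Th}, made of $2p-2$ equilateral triangles, and take as graph the Voronoi diagram of its cone points. With twelve cone points this graph has genus $11$, whatever $p$ may be. The differential of $\psi$ is then controlled by a restriction map in the cohomology of a local system, and this is bijective because a nontrivial rotation fixes no vector.

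Several tools are borrowed. Graphs on the dual complex are used to describe divisors in \cite{AET}. The logarithmic treatment of weighted graphs follows \cite{NS}, and the use of local systems to compute logarithmic tangent cohomology follows \cite{GS}. The uniqueness proof is in the spirit of the variational Torelli method \cite{Do}.

Section \ref{S1} computes $d\psi$. The graphs are described in Section \ref{S2} and the degeneration in Section \ref{S3}. The theorems are proved in Section \ref{S4}.

\section{The Moduli Map for Nodal Curves}\label{S1}

\subsection{The Differential}
Recall that $\cV_{p,m,g}$ is smooth of relative dimension $g$ over the irreducible $19$-dimensional moduli stack of prime $K3$ surfaces of genus $p$. Moreover, any subset of the nodes of $\Gamma$ can be smoothed on $X$ while the others persist (see \cite{FKPS}, \cite{CFGK}).

Let $f:C\to X$ be an immersion of a smooth curve of genus $g$ in a $K3$ surface, and put $E=f^*T_X$. The symplectic form identifies $E$ with its dual, and we have a sequence
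\begin{equation}\label{normal}
0\to K_C^{-1}\xrightarrow{\,df\,}E\to K_C\to0
\end{equation}
with class $e\in H^1(K_C^{-2})$. Let
\[
\rho:H^1(T_X)\to H^1(E)
\]
be the pull-back map, and let $U\subset H^0(E\otimes K_C)=H^1(E)^*$ be the annihilator of its image.

\begin{lemma}\label{dpsi}
Let $(X,\Gamma)\in\cV_{p,m,g}$ have nodes $N$ and normalization $f:C\to X$. Then $U=H^0(\Omega^1_X(mH)\otimes I_N)$, the corank of $d\psi$ is $\dim U$, and
\[
\dim\ker d\psi=h^0(E)+\dim\ker\rho=h^1(\Omega^1_X(mH)\otimes I_N).
\]
\end{lemma}

\begin{proof}
The map $f$ extends to first-order deformations $\alpha$ of $C$ and $\theta$ of $X$ if and only if $df(\alpha)=\rho(\theta)$. The extensions then form a torsor under $H^0(E)$. This gives the first formula for the kernel. Since $h^1(T_X)=20$ and $\chi(E)=2-2g$, both $\dim U$ and the corank equal $2g-22+\dim\ker d\psi$.

Now tensor the adjoint sequence
\[
0\to\cO_X\to I_N(mH)\to f_*K_C\to0
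\]
with $\Omega^1_X$. The coboundary $H^0(E\otimes K_C)\to H^1(\Omega^1_X)$ is dual to $\rho$, which identifies $U$. Finally, $\Omega^1_X(mH)\otimes I_N$ has Euler characteristic $2g-22$, and its $H^2$ is zero by Akizuki--Nakano vanishing.
\end{proof}

\subsection{Smoothing Nodes}
\begin{lemma}\label{up}
If $d\psi$ is injective at a point of $\cV_{p,m,g}$, then it is injective at a point of $\cV_{p,m,g'}$ whenever $g\leq g'\leq m^2(p-1)+1$.
\end{lemma}

\begin{proof}
The vanishing of $H^1(\Omega^1_X(mH)\otimes I_N)$ passes to subsets of $N$. Smooth $g'-g$ nodes and apply semicontinuity.
\end{proof}

We shall need a similar statement for the multiplication map
\[
\mu:(U+\C\,df)\otimes H^0(K_C)\to H^0(E\otimes K_C^2).
\]

\begin{lemma}\label{greedy}
Let $(X,\Gamma)\in\cV_{p,1,g}$ have non-hyperelliptic normalization. Suppose that $d\psi$ is injective at this point, that $\mu$ has corank $c$, and that
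\begin{equation}\label{mult}
H^0(\Omega^1_X(H))\otimes H^0(H)\to H^0(\Omega^1_X(2H))
\end{equation}
is surjective. If $g+2c\leq g'\leq p$, then by smoothing suitable nodes of $\Gamma$ one obtains a curve of genus $g'$ for which $d\psi$ is injective and $\mu$ is surjective.
\end{lemma}

\begin{proof}
For $S\subset N$ let $C_S$ be the partial normalization which keeps the nodes in $S$, and let $\omega_S$ be its dualizing sheaf. Put
\[
U_S=H^0(\Omega^1_X(H)\otimes I_{N\setminus S})\subset H^0(E\otimes\omega_S),\qquad
M_S=H^0(E\otimes\omega_S^2),
\]
and let $P_S\subset M_S$ be the span of $(U_S+\C\,df)\cdot H^0(\omega_S)$. We regard all sections as meromorphic sections on $C$.

Let $q\in N$ have preimages $x,y\in C$. As $H^1(\Omega^1_X(H)\otimes I_N)=0$, some subspace $U_q\subset U_{\{q\}}$ maps isomorphically onto the fiber of $\Omega^1_X(H)$ at $q$. Let $\eta_q$ be a differential with simple poles exactly at $x$ and $y$. Then
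\[
U_S=U_\emptyset\oplus\bigoplus_{q\in S}U_q,\qquad
H^0(\omega_S)=H^0(K_C)\oplus\bigoplus_{q\in S}\C\eta_q .
\]
Hence $P_S$ is the sum of the $P_{S'}$ with $S'\subset S$ and $|S'|\leq2$.

Choose $\omega',\omega''\in H^0(K_C)$ with independent values at $x,y$, and set $R_q=U_q\cdot\langle\eta_q,\omega',\omega''\rangle\subset P_{\{q\}}$. It maps isomorphically onto the six-dimensional space of polar parts allowed at $q$ for a section of $E\otimes\omega_{\{q\}}^2$. Therefore
\[
M_S=M_\emptyset\oplus\bigoplus_{q\in S}R_q ,
\]
and $P_S=M_S$ if and only if $P_S$ projects onto $M_\emptyset$.

By (\ref{mult}) and the vanishing of $H^1(\Omega^1_X(H))$ we have $P_N=M_N$. So $M_\emptyset/P_\emptyset$ is spanned by the projections of at most $c$ spaces $P_{S'}$ with $|S'|\leq2$. Take $S$ of cardinality $g'-g$ containing these sets, and smooth the nodes in $S$. Since $H^0(E)=0$ we have $\dim M_\emptyset=6g-6$, so $\dim M_S=6g'-6$. Thus $U_S$, $H^0(\omega_S)$ and $M_S$ extend to vector bundles along the smoothing, and surjectivity persists. Injectivity of $d\psi$ follows as in Lemma \ref{up}.
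\end{proof}

\section{Flat Spheres and Weighted Graphs}\label{S2}

\subsection{Voronoi Graphs}
Let $\Lambda=\Z[e^{\pi i/3}]\subset\C$. Determinants are taken in a basis of $\Lambda$, and points of $\Q(\sqrt{-3})$ are called rational.

\begin{definition}
A \emph{model of type $(p,g)$} is a pair $(B,G)$ as follows. The sphere $B$ is flat outside a finite set $\Sigma_0$ of cone points, of angles $n\pi/3$ with $n\in\{3,4,5\}$. Its transition maps are $z\mapsto\zeta z+b$, with $\zeta^6=1$ and $b$ rational. The graph $G\subset B\setminus\Sigma_0$ is connected and trivalent, with rational vertices. Each oriented edge $\epsilon$ is a segment, whose vector is written $\ell_\epsilon u_\epsilon$ with $\ell_\epsilon\in\Q_{>0}$ and $u_\epsilon\in\Lambda$. We require:
\begin{itemize}
\item[(a)] at each vertex the outgoing vectors satisfy $u_1+u_2+u_3=0$ and $\det(u_1,u_2)\neq0$;
\item[(b)] the sum of the numbers $|\det(u_1,u_2)|$ over all vertices is $2p-2$;
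\item[(c)] $B\setminus G$ consists of $g+1$ discs, the \emph{cells}, each containing at most one cone point;
\item[(d)] some $u_\epsilon$ is primitive.
\end{itemize}
\end{definition}

We call $\ell_\epsilon$ the \emph{length} of $\epsilon$, and the divisibility $w_\epsilon$ of $u_\epsilon$ its \emph{weight}. A cell is \emph{flat} if it contains no cone point. An edge is \emph{free} if it borders no flat cell. The triangulation dual to $G$ is denoted by $\Delta$; it need not be simplicial.

Models are obtained in the following way. Take a triangulation of the sphere with $p+1$ vertices, of valences between $3$ and $6$, and make its $2p-2$ triangles equilateral of side one. Choose a set $\Sigma$ of $g+1$ vertices which contains all the cone points and contains two adjacent vertices. The Voronoi cells of $\Sigma$ are discs, and the dual Delaunay decomposition consists of flat polygons inscribed in circles (see \cite{BS}). Cut these polygons by diagonals to obtain $\Delta$.

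The sides of the triangles of $\Delta$ are vectors $u\in\Lambda$. The Voronoi edge dual to $u$ is the vector $\ell\sqrt{-3}\,u$ for a rational number $\ell\ge0$, and $\ell=0$ exactly for the diagonals. After dividing all charts by $\sqrt{-3}$ we have a model of type $(p,g)$, except that some lengths may vanish.

The lengths of the free edges can be perturbed at will. Indeed, the boundary of a cell with a cone point develops to a polygonal path whose ends differ by a nontrivial rotation about that point. After a small change of lengths, the ends differ by the rotation through the same angle about a unique nearby rational point. The cone from this point over the new path is the new cell. The cells glue as before, since their angles are unchanged. In particular, if $\Sigma=\Sigma_0$ we can make all lengths positive.

\subsection{Examples}\label{ex}
We join two caps by a tube, as in the construction of Gr\"unbaum and Motzkin \cite{GM}. A \emph{cap} is a triangulated hexagon whose interior vertices have valence at most six and whose boundary vertices lie on at most three triangles. Its \emph{type} is $[i,c]$, where $i$ is the number of interior vertices and $c$ is the number of vertices at which the relevant bound is not attained. We use the following caps.

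\begin{itemize}
\item $[1,6]$: the star of a vertex of valence six.
\item $[2,6]$, $[3,6]$, $[4,6]$: in the icosahedron, the union of the stars of the vertices of an edge, of a face, or of two adjacent faces. The numbers of triangles at the boundary vertices are $(3,2,2,3,2,2)$, $(3,2,3,2,3,2)$ and $(2,3,3,2,3,3)$.
\item $[1,5]$: the star of a vertex of valence five with one triangle attached along a side. Here the numbers are $(1,3,2,2,2,3)$.
\item $[0,4]$, $[0,3]$: a hexagon with three diagonals forming a zigzag, or a triangle.
\item $[d+1,d+1]$ for $d=3,4,5$: the star of a vertex of valence $d$, surrounded by a layer of triangles so that $6-d$ of the neighbors get valence six and the others valence five.
\end{itemize}

Join caps of types $[i,c]$ and $[i',c']$ by $r-1$ bands of twelve triangles, each the side of a hexagonal antiprism. Counting the two boundaries, there are $r$ rings of six vertices. Thus $p=6r-1+i+i'$, and if $r\geq2$ there are $c+c'$ cone points.

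\medskip
\noindent{\bf Models of the First Kind.}
Here $\Sigma=\Sigma_0$, so no cell is flat. Table One, in which $1\le j\le4$, gives such models for $p\geq13$ and $8\leq g\leq11$, and also for $(p,g)=(12,8)$ and $(12,9)$.

\begin{center}
\begin{tabular}{||c|l|c||}
\multicolumn{3}{c}{Table One}\\ \hline
$g$ & caps & $i+i'$\\ \hline
$11$ & two caps $[j,6]$, possibly different & $2,\dots,8$\\ \hline
$10$ & $[1,5]$ or $[5,5]$, with $[j,6]$ & $2,\dots,9$\\ \hline
$9$ & $[0,4]$ or $[4,4]$, with $[j,6]$ & $1,\dots,8$\\ \hline
$8$ & $[0,3]$ with $[j,6]$ or $[6,6]$; $[0,4]$ with $[5,5]$ & $1,\dots,6$\\ \hline
\end{tabular}
\end{center}

Three more come from $r=1$. Gluing $[4,6]$ to $[3,6]$ gives $(p,g)=(12,10)$, and gluing it to $[1,6]$ gives $(10,9)$. Gluing it to $[1,5]$, with the boundary sequences aligned as written above, gives $(10,8)$. In every case two cone points are adjacent.

\medskip
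\noindent{\bf Models of the Second Kind.}
Klein and Liu \cite{KL} showed that for every even $v\geq70$ there is a simple polyhedron with $v$ vertices, whose faces are hexagons and twelve pairwise disjoint pentagons. For $p\geq36$ take $v=2p-2$, pass to the dual triangulation, and let $\Sigma$ consist of all its vertices. We obtain a model of type $(p,p)$ with twelve cone points, with $\Delta$ simplicial, and with no free edge.

\medskip
\noindent{\bf Models of the Third Kind.}
Let $p\geq56$. Use caps $[i,6]$ and $[i',6]$, where $(i,i')$ is one of
\[
(1,1),\ (1,2),\ (1,3),\ (2,3),\ (3,3),\ (3,4).
\]
Let $\Sigma$ consist of the vertices of both caps and of the second ring. Then $g=17+i+i'\leq24$.

The Delaunay polygons are the unit triangles of the caps and of the first band, together with twelve acute isosceles triangles or six rectangles between the second and last rings. If there are rectangles, add small generic rational constants to the squared distances from the points of $\Sigma$. The resulting power diagram splits each rectangle by a diagonal, and all its lengths are positive. Inspection of the caps gives the first three of the following properties.

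\begin{itemize}
\item[(i)] $\Delta$ is simplicial, and each of its $3$-cycles bounds a triangle.
\item[(ii)] The edges of $\Delta$ dual to the free edges form two connected graphs, one on the six cone points of each cap. They have $6,7,6,7$ edges for caps with $1,2,3,4$ interior vertices. So there are at most $13$ free edges.
\item[(iii)] The cells of the cone points of the first cap are pentagons, whose vertices all have determinant one. The graph in (ii) for this cap contains a cycle enclosing only triangles of the cap which have a cone point as a vertex.
\item[(iv)] If $\sum n_\epsilon\ell_\epsilon=0$ with integers $|n_\epsilon|\leq4p^2$, then $n_\epsilon=0$ for every free edge.
\end{itemize}

We arrange (iv) by moving the free lengths off finitely many hyperplanes.

\section{Degenerations of the Surface and the Curve}\label{S3}

The purpose of this section is to prove the following.

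\begin{theorem}\label{degen}
Let $(B,G)$ be a model of type $(p,g)$, with $g\ge2$, which has no flat cell or has twelve cone points. For each $m\geq1$ there is an irreducible family of dimension $g+19$ of immersions $f:C\to X$ of curves of genus $g$, whose general member has these properties: $(X,H)$ is a general prime $K3$ surface of genus $p$; the map $f$ is birational onto a curve in $|mH|$; $H^0(E)=0$; and $\rho$ has maximal rank.
\end{theorem}

\subsection{The Limit Surface}
After rescaling, $B$ has a simplicial triangulation by lattice triangles of determinant one which contains $G$. We may assume that the stars of the cone points consist of equilateral triangles, and are disjoint from each other and from $G$. To obtain it, draw small equilateral stars, triangulate the rest with rational vertices, clear denominators and subdivide.

To a flat vertex $i$ attach the smooth toric surface $V_i$ whose fan is its star. To a cone point of angle $n\pi/3$ attach a Del Pezzo surface of degree $n$ with an anticanonical cycle of $n$ lines. The two boundary curves belonging to an edge satisfy $D_{ij}^2+D_{ji}^2=-2$. Gluing them gives a Kulikov surface $X_0$ of Type III with dual complex $B$.

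Let $\Pi$ be the group of collections of divisor classes on the $V_i$ having equal degrees on the double curves. Let $\Xi\subset\Pi$ be generated by the classes $\sum_j(D_{ji}-D_{ij})$. We use the following facts from \cite{F}, \cite{FS} and \cite{KN}; see also \cite[Sections 3 and 4]{AE}.

\begin{itemize}
\item[(K1)] $\Xi$ is the radical of the intersection form on $\Pi$. The group $\Pic(X_0)$ is the kernel of a period homomorphism $\Pi\to\C^*$, and every homomorphism occurs on a locally trivial deformation of $X_0$. The surface is $d$-semistable if and only if $\Xi\subset\Pic(X_0)$.
\item[(K2)] In that case the versal deformation has one component which is not locally trivial. It is smooth, the family over it is given by $xy=t$ or $xyz=t$ at the singular points of $X_0$, and its general fiber $X$ is a $K3$ surface. The map $H^2(X_0,\Z)\to H^2(X,\Z)$ has kernel $\Xi$ and primitive image.
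\item[(K3)] In that case, moreover, $X_0$ is log smooth over the standard log point. Its logarithmic tangent bundle $\Theta$ has trivial determinant and deforms to $T_X$. One has $h^0(\Theta)=h^2(\Theta)=0$ and $h^1(\Theta)=20$.
\end{itemize}

From now on we regard $G$ as subdivided by the triangulation, so that it also has bivalent vertices. By the balancing condition, for $i\in G$ there is a unique class $L_i$ on $V_i$ of degree $w_\epsilon$ on the boundary curves belonging to edges $\epsilon$ of $G$, and of degree zero on the others. Put $L_i=0$ for $i\notin G$. This defines $L\in\Pi$, and $L^2=2p-2$ by condition (b).

The group $\Pi/(\Xi\oplus\Z L)$ has cyclic torsion, so it embeds in $\C^*$. By (K1) we may therefore assume that
\[
\Pic(X_0)=\Xi\oplus\Z L .
\]
The toric components are unchanged by this choice. By the exponential sequence $\Pic(X_0)$ is primitive in $H^2(X_0,\Z)$. So by (K2) the image $H$ of $L$ in $H^2(X,\Z)$ is primitive.

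\subsection{The Limit Curve}
At a trivalent vertex $i$ of $G$ consider the map $\mathbb P^1\to V_i$ given in the torus $\Lambda\otimes\C^*$ by
\[
z\mapsto z^{mu_1}(z-1)^{mu_2}.
\]
At a bivalent vertex take $z\mapsto z^{mu}$. Each of these curves meets the double curve of an adjacent edge $\epsilon\subset G$ at one point, with contact order $mw_\epsilon$. It meets no other double curve and no triple point.

\begin{lemma}
Suitable torus translates of these maps glue to a map $f_0:C_0\to X_0$, where $C_0$ is a nodal curve with dual graph $G$.
\end{lemma}

\begin{proof}
For an edge $\epsilon=ij$, let $n_\epsilon$ be its primitive vector pointing away from $i$. The character $\det(n_\epsilon,\cdot)$ is a coordinate on $D_{ij}$. Let $\tau_\epsilon\in\C^*$ be the coordinate of the contact point from $V_i$ divided by that of the contact point from $V_j$. This is symmetric in $i$ and $j$.

Translations multiply $(\tau_\epsilon)$ by the elements of a subtorus. A character $\prod\tau_\epsilon^{a_\epsilon}$ is trivial on this subtorus if and only if $\sum a_\epsilon n_\epsilon=0$ at every vertex. By (a), (d) and connectedness, such an $(a_\epsilon)$ is an integer multiple of $(w_\epsilon)$. So we must show that $\prod\tau_\epsilon^{w_\epsilon}=1$.

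Let $m=1$. Choose sections $s_i$ of $L|_{V_i}$ which cut out the image cycles, and have no zero if $i\notin G$. The values of $s_i/s_j$ at the two triple points of $D_{ij}$ have ratio $\tau_\epsilon^{w_\epsilon}$, or $1$ if $ij$ is not in $G$. At each triple point the three quotients $s_i/s_j$, $s_j/s_k$, $s_k/s_i$ have product $1$. Multiplying over all oriented triangles proves the assertion.

Passing to general $m$ raises the coordinates of the contact points to the $m$-th power. At a trivalent vertex the product of their $w_\epsilon$-th powers is $(-1)^{m\det(u_1,u_2)}$, and at a bivalent vertex it is $1$. So $\prod\tau_\epsilon^{w_\epsilon}$ changes by $(-1)^{(m-1)(2p-2)}=1$.
\end{proof}

Let $k$ be a multiple of all the contact orders, and make the base change $t=s^k$. Then $f_0$ becomes a map of log smooth spaces, as in \cite[Section 7]{NS}. Namely, at a node of contact order $w$ choose coordinates $x',y'$ on the two branches with $f_0^*x=x'^w$ and $f_0^*y=y'^w$, and use the chart $x'y'=s^{k/w}$. Away from the nodes the log structures come from the base.

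Put $E_0=f_0^*\Theta$ and $\omega=\omega_{C_0}$. The logarithmic differential $df_0\in H^0(E_0\otimes\omega)$ is
\[
m\Bigl(u_1\frac{dz}{z}+u_2\frac{dz}{z-1}\Bigr)\qquad\text{or}\qquad mu\,\frac{dz}{z}
\]
on the components, so it vanishes nowhere. Hence (\ref{normal}) holds on $C_0$. Define $\rho_0:H^1(\Theta)\to H^1(E_0)$ and $U_0\subset H^0(E_0\otimes\omega)$ as before.

\subsection{The Cohomology of the Limit}
Let $\LL$ be the local system on $B\setminus\Sigma_0$ with fiber $\Lambda\otimes_\Z\C$. The bundle $\Theta$ is trivial on each toric component, hence on each double curve. Its sections on such a stratum, or at a triple point, are the sections of $\LL$ on the corresponding open simplex.

In particular $E_0$ is trivial on every component of $C_0$. The normalization sequence and residues at the nodes give
\begin{gather*}
H^j(E_0)=H^j(G,\LL),\qquad H^0(\omega)=H_1(G,\C),\\
H^0(E_0\otimes\omega)=H_1(G,\LL).
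\end{gather*}
Up to a common sign, $df_0$ is the cycle with coefficient $mu_\epsilon$ on $\epsilon$.

\begin{lemma}\label{coh}
We have $H^0(E_0)=0$, and $\rho_0$ has maximal rank. The space $U_0$ is spanned by the cycles $\lambda\,\partial P$, where $P$ is a flat cell and $\lambda\in H^0(P,\LL)$. Finally, $df_0\notin U_0$.
\end{lemma}

\begin{proof}
The monodromy of $\LL$ about a cone point does not have the eigenvalue $1$. So $H^0(G,\LL)=0$ and $h^1(E_0)=2g-2$.

Let $\Theta'\subset\Theta$ be the subsheaf of sections vanishing on the non-toric components. It is resolved by
\[
\bigoplus_{V_i\text{ toric}}\Theta|_{V_i}\to\bigoplus\Theta|_{V_i\cap V_j}\to\bigoplus\Theta|_{V_i\cap V_j\cap V_k}.
\]
These sheaves have no higher cohomology, and their sections form the complex computing $H^*_c(B\setminus\Sigma_0,\LL)$. The groups in degrees $0$ and $2$ vanish, so $H^1(\Theta')$ has dimension $2|\Sigma_0|-4$.

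The composition $H^1(\Theta')\to H^1(\Theta)\to H^1(E_0)$ is the middle map in the exact sequence
\[
\bigoplus_PH^1_c(P^\circ,\LL)\to H^1_c(B\setminus\Sigma_0,\LL)\to H^1(G,\LL)\to\bigoplus_PH^2_c(P^\circ,\LL),
\]
where $P$ runs over the cells and $P^\circ=P\setminus\Sigma_0$. If $P$ contains a cone point, then $P^\circ$ is a punctured disc and all its cohomology with coefficients in $\LL$ vanishes. If $P$ is flat, only $H^2_c$ is nonzero. Thus the middle map is injective, and the annihilator of its image is spanned by the cycles $\lambda\,\partial P$.

If no cell is flat, this map is onto, and so is $\rho_0$. If $|\Sigma_0|=12$ it has rank $20=h^1(\Theta)$, so $\rho_0$ is injective and has the same image. This proves the statements about $\rho_0$ and $U_0$.

Suppose that $df_0=\sum\lambda_P\,\partial P$, with $\lambda_P=0$ for non-flat $P$. At a vertex surrounded by the cells $P,Q,R$ in counterclockwise order we get
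\[
m^2|\det(u_1,u_2)|=\det(\lambda_P,\lambda_Q)+\det(\lambda_Q,\lambda_R)+\det(\lambda_R,\lambda_P).
\]
In the sum over all vertices the terms on the right cancel in pairs, which contradicts (b).
\end{proof}

\subsection{The Smoothing}
\begin{proof}[Proof of Theorem \ref{degen}]
We lift $(X_0,C_0,f_0)$ order by order over $\C[[s]]$, using log smooth deformation theory \cite{Ka}. At each step the curve lifts, and the surface lifts because $H^2(\Theta)=0$. The obstruction to lifting the map lies in $H^1(E_0)$. By changing the two lifts we may alter it by any element of
\[
\rho_0(H^1(\Theta))+df_0(H^1(\omega^{-1})).
\]
By (\ref{normal}) the annihilator of this sum is $U_0\cap\C\,df_0$, which is zero by Lemma \ref{coh}. So the obstruction can be removed.

We obtain a formal arc in the local deformation space of the stable map $f_0$, relative to the family in (K2). By Artin's theorem \cite{Ar} it is approximated to any order by a convergent arc $f_s:C_s\to X_s$. For small $s\neq0$ the curve $C_s$ is smooth of genus $g$, the surface $X_s$ is $K3$, and $f_s$ is an immersion. A node of $C_0$ is smoothed by $x'y'=s^{k/mw_\epsilon}$. Hence the total thickness of the nodes along an edge $\epsilon$ is proportional to $\ell_\epsilon$.

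The image of the total space $\cC$ of the curves is a Cartier divisor. This needs checking only at the nodes. There $\cC$ is finite over the normal surface $xy=s^k$, and the image is cut out by the characteristic polynomial of the third coordinate. This divisor restricts to $mL$ on $X_0$, so $f_{s*}[C_s]=mH$.

The spaces $H^1(T_{X_s})$ and $H^1(f_s^*T_{X_s})$ form vector bundles on the disc, with fibers $H^1(\Theta)$ and $H^1(E_0)$ at the origin. So $H^0(E)=0$ and $\rho$ has maximal rank for small $s$, and for all nearby deformations of $(X_s,C_s,f_s)$.

The space of these deformations has dimension at least $20+\chi(K_C)=g+19$. It maps to the $19$-dimensional locus where $H$ stays algebraic, with fibers of dimension at most $h^0(K_C)=g$. So each component has dimension $g+19$ and dominates that locus. Its general member is birational onto its image: otherwise it would be an \'etale cover of a curve of smaller genus, and would move on $X$ in dimension less than $g$.
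\end{proof}

We add that the image of the general member is nodal if $C$ has gonality at least four. This is a result of Dedieu and Sernesi \cite[Theorem B]{DS} on the general member of a maximal equigeneric family on a $K3$ surface.

\section{Applications to the Moduli of Nodal Curves}\label{S4}

\subsection{The Maximal Rank Theorem}
\begin{theorem}\label{rank}
Let $p\geq13$, $m\geq1$ and $2\leq g\leq m^2(p-1)+1$. At the general point of some component of $\cV_{p,m,g}$ one has
\[
h^1(\Omega^1_X(mH)\otimes I_N)=\max(0,22-2g).
\]
Equivalently, on this component $\psi$ is dominant if $g\leq11$ and generically finite if $g\geq11$.

For $m=1$ the same holds for all $p\geq3$ and $2\le g\le p$, except when $(p,g)$ is $(10,10)$, $(12,11)$ or $(12,12)$. In these three cases it fails on every component.
\end{theorem}

\begin{proof}
The two formulations agree by Lemma \ref{dpsi}. For $p\geq10$ and $g\leq7$, a component dominating $\cM_g$ is given by \cite[Theorem 1.1]{CFGK}.

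Suppose that there is a model of the first kind of type $(p,g)$. On the family of Theorem \ref{degen} the map $\rho$ is surjective, so every deformation of $C$ lifts to one of $(X,C,f)$. Thus $C$ is a general curve of genus at least $8$, and its image is nodal. This settles $8\leq g\leq11$ for $p\geq13$, and the cases $(12,8)$, $(12,9)$, $(12,10)$, $(10,8)$, $(10,9)$. For $g=11$ the map $d\psi$ is bijective, so Lemma \ref{up} settles all $g>11$ when $p\geq13$.

Now let $m=1$. For smooth sections it is known that $\psi$ is dominant if $p\leq9$ or $p=11$, is not dominant if $p=10$, and is not generically finite if $p=12$ (see \cite{MM}, \cite{CLM}). In the first case $H^0(\Omega^1_X(H))=0$ for general $X$. So $\psi$ is dominant on all the Severi varieties, which are nonempty by \cite{Ch}. For $p=12$ we have $H^1(\Omega^1_X(H))\neq0$, and this group is a quotient of $H^1(\Omega^1_X(H)\otimes I_N)$. Hence $(12,11)$ is also an exception.
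\end{proof}

\subsection{The Corank One Theorem for Nodal Sections}
From now on $m=1$ and $p\geq56$. Fix a model of the third kind, of type $(p,g_1)$ with $g_1\leq24$.

The stable model of $C_0$ is the graph curve of $G$. Its canonical image is a hyperplane section of the arithmetically Cohen--Macaulay union of coordinate planes given by $\Delta$ (see \cite[Section 2]{CLM}). By (i) its ideal is generated by quadrics, so the nearby smooth curves are neither hyperelliptic nor trigonal. Theorem \ref{degen} therefore gives a component $\cV_1$ of $\cV_{p,1,g_1}$ on which $d\psi$ is generically injective.

\begin{theorem}\label{corank}
Let $56\leq g\leq p$. There is a component $\cV$ of $\cV_{p,1,g}$, containing $\cV_1$ in its closure, with the following property. At its general point $d\psi$ is injective, and if $W\subset H^0(K_C^2)$ is the annihilator of its image, then the multiplication map
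\[
W\otimes H^0(K_C)\to H^0(K_C^3)
\]
has corank one. Its image is the hyperplane annihilated by $e$.
\end{theorem}

For $g=p$ this hyperplane is the image of the Gaussian map, by \cite{BM} and \cite{CLM}.

\begin{proof}
We first bound the corank of $\mu$ for models of the second and third kinds. Since $\rho_0$ is injective, the spaces involved form vector bundles over the disc, and we may compute on $C_0$.

A section of $E_0\otimes\omega^2$ has degree two on each trivalent component and is constant on each bivalent one. So its values at the nodes identify $H^0(E_0\otimes\omega^2)$ with $\bigoplus_\epsilon\LL_\epsilon$, the sum being over the $3g-3$ edges of the undivided graph. Multiplication takes place edge by edge.

Let $\epsilon$ separate a flat cell $P$ from a cell $Q$. As $\Delta$ is simplicial, $(\lambda\,\partial P)\cdot\partial Q$ is $\pm\lambda$ on $\epsilon$ and zero elsewhere. By Lemma \ref{coh}, $U_0\cdot H^0(\omega)$ therefore contains $\LL_\epsilon$ for every edge which is not free.

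A model of the second kind has no free edges. So for a general $X$ and a general smooth $C\in|H|$, the space $H^0(\Omega^1_X(H))\otimes H^0(H)$ maps onto $H^0(\Omega^1_X(2H)|_C)$. A section of $\Omega^1_X(2H)$ vanishing on $C$ is itself a product. Hence (\ref{mult}) is surjective for general $X$.

For a model of the third kind, the quotient by the edges which are not free has dimension at most $26$. In this quotient the products $df_0\cdot\partial Q$, for the twelve non-flat cells $Q$, are the rows of the oriented incidence matrix of the graph in (ii), with the column of $\epsilon$ multiplied by $u_\epsilon$. They span a space of dimension $12-2=10$. Thus $\mu$ has corank at most $16$ at the general point of $\cV_1$.

Since $g_1+32\leq56$, Lemma \ref{greedy} gives a component $\cV$ at whose general point $d\psi$ is injective and $\mu$ is surjective.

Let $T\subset H^1(K_C^{-1})$ be the image of $d\psi$. By duality it remains to prove that
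\begin{equation}\label{prol}
\{\alpha\in H^1(K_C^{-2}):\alpha\cdot H^0(K_C)\subset T\}=\C e .
\end{equation}
Multiplication by $e$ is the Kodaira--Spencer map of the Severi variety of the fixed surface $X$. So $e$ is nonzero and belongs to the left side. Conversely, $df(T)\subset H^1(E)$ is annihilated by $U$, since it lies in the image of $\rho$, and by $df$, by skew-symmetry. So if $\alpha$ belongs to the left side, then $df(\alpha)\in H^1(E\otimes K_C^{-1})$ annihilates the image of $\mu$, and is zero. By (\ref{normal}), $\alpha\in\C e$.
\end{proof}

\subsection{Liftings to Coverings}
Formula (\ref{prol}) will determine $X$ up to a correspondence. To pass to an isomorphism we must know that the curves do not all lift to a covering of $X$. Liftings of nodal curves to coverings are also studied in \cite{No} and \cite{De}.

If an immersion $f:C\to X$ is birational onto a curve in $|H|$, let $A$ be its conductor divisor. Thus $f^*H\sim K_C+A$.

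\begin{lemma}\label{norel}
For the general member of $\cV_1$ there is no relation $aK_C\sim D$ with $0<a\leq2p$ and $-2pA\leq D\leq2pA$.
\end{lemma}

\begin{proof}
Let $G'\subset G$ be the union of the boundaries of the six pentagons in (iii). Near the corresponding components of $C_0$ the map $f_0$ is an embedding, and no other point of $C_0$ maps to their images. So $f_s$ is birational onto its image, and no point of its conductor specializes to these components.

The existence of a relation is a closed condition. If there is one for the general member, there is thus one on every $C_s$ with $s\ne0$. After a base change we may assume that $a$ is constant and that $D$ is a fixed combination of sections of $\cC$. On the minimal resolution of $\cC$, the divisor $aK-D$ is then linearly equivalent to a combination of components of the central fiber.

The coefficients define a continuous piecewise linear function with integer slopes on $G$, for a metric proportional to $(\ell_\epsilon)$. Up to a common sign, the sum of the outgoing slopes at a point is the degree of $aK-D$ on the corresponding component. The absolute values of these degrees add up to at most $2p(2p-2)$. Hence all slopes have absolute value less than $4p^2$.

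On each edge $\epsilon$ of $G'$ the slope is a constant $n_\epsilon$, and the outgoing slopes at each trivalent vertex of $G'$ have sum $a$, up to the common sign. Around each pentagon we have $\sum\pm n_\epsilon\ell_\epsilon=0$. By (iv), the slope vanishes on every free edge of $G'$.

By (iii), some nonempty set of trivalent vertices of $G'$ is joined to the rest of $G$ only by free edges of $G'$. Summing the outgoing slopes over this set gives $a=0$, a contradiction.
\end{proof}

\begin{lemma}\label{cover}
Let $X$ be very general and let $F$ be a component of the fiber of $\cV$ over $X$. Let $\pi:Y\to X$ be a generically finite surjective morphism from a smooth projective surface. If the normalization of the general member of $F$ lifts to $Y$, then $\pi$ is birational.
\end{lemma}

\begin{proof}
As $\cV$ is irreducible, the components of its general fiber are conjugate. So the closure of $F$ contains a component $F_1$ of the fiber of $\cV_1$. Specializing the lifted cycles, we see that the members of $F_1$ lift too.

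Let $h:C\to Y$ be a general member of a family of lifts dominating $F_1$, and let $\Gamma'$ be its image. Let $R\in|K_Y|$ be the ramification divisor. The normal bundle of $h$ is $K_C(-h^*R)$, and it has $g_1$ independent sections. Since $|K_C|$ has no base points, $\Gamma'$ is disjoint from $R$. Also $\Gamma'^2\geq2g_1-2>0$.

By the Hodge index theorem the components of $R$ span a negative definite lattice, so $Y$ has Kodaira dimension zero. Its transcendental lattice has rank at least $21$, because $\Pic(X)=\Z H$. Hence its minimal model is a $K3$ surface of Picard number one, and $R$ is supported on the whole exceptional locus.

It follows that $(\Gamma'^2)\,\pi^*H-(H^2)\,\Gamma'$, which is orthogonal to $\Gamma'$, is linearly equivalent to an exceptional divisor. Let $A'\leq A$ be the conductor of $h$. Pulling back to $C$, we obtain
\[
(H^2-\Gamma'^2)\,K_C\sim(\Gamma'^2)\,A-(H^2)\,A' .
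\]
Here $H^2-\Gamma'^2=\deg(A-A')\geq0$, so Lemma \ref{norel} forces $\Gamma'^2=H^2$. The Hodge index theorem now gives
\[
(H^2)^2=(\pi^*H\cdot\Gamma')^2\geq\deg(\pi)\,H^2\,\Gamma'^2 ,
\]
and so $\deg\pi=1$.
\end{proof}

\subsection{Uniqueness of the Surface}
\begin{theorem}\label{unique}
Let $56\leq g\leq p$, and let $f:C\to X$ be the normalization of a general member of $\cV$. Let $X'$ be any $K3$ surface, and let $f':C\to X'$ be birational onto a curve of arithmetic genus at most $p$. Then $f'=\iota\circ f$ for an isomorphism $\iota:X\to X'$. In particular, $\psi$ maps $\cV$ birationally onto its image.
\end{theorem}

\begin{proof}
The image of $f'$ is nef and big of bounded degree. So the surfaces $X'$ belong to finitely many families, each of dimension at most $19$. On a fixed $X'$, the tangent space to a family of such maps injects, at a general point, into the sections of the normal sheaf modulo torsion (see \cite{DS}). This is a subsheaf of $K_C$. So the family has dimension at most $g$, and equality forces its general member to be an immersion.

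Suppose that the theorem fails. Then there is an irreducible variety $Z$, dominating $\cV$, which parametrizes triples $(C,f,f')$ with no such $\iota$. We may assume that $Z$ is smooth of dimension $g+19$, with injective Kodaira--Spencer map. By the bounds above, the subvarieties of $Z$ on which $X'$ is fixed have dimension exactly $g$, and the general $f'$ is an immersion.

Let $e'$ be the class of the sequence (\ref{normal}) for $f'$, and identify the tangent space of $Z$ with $T$. The subvarieties on which $X$ or $X'$ is fixed have tangent spaces $e\cdot H^0(K_C)$ and $e'\cdot H^0(K_C)$, both of dimension $g$. By (\ref{prol}), $e'$ is a nonzero multiple of $e$. So the two families of subvarieties coincide.

Let $F$ be a very general one, with its family of curves $\cC_F$ and its maps $\varphi:\cC_F\to X$ and $\varphi':\cC_F\to X'$. Fix a general curve $C$ of $F$. Scale the symplectic form of $X'$ so that $e'=e$, and identify the two extensions (\ref{normal}). Then
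\[
d\varphi,\ d\varphi':T_{\cC_F}|_C\to E
\]
agree on $T_C$. The induced maps $T_F\to H^0(K_C)$ also agree, because each of them, followed by the injective multiplication by $e$, is the Kodaira--Spencer map. So $d\varphi-d\varphi'$ comes from a map $T_F\otimes\cO_C\to T_C$, which must vanish.

Thus $d\varphi$ and $d\varphi'$ have the same kernel, and the image of $(\varphi,\varphi')$ in $X\times X'$ is a surface dominating both factors. Let $Y$ be a resolution of its closure, with projections $\pi$ and $\pi'$. By Lemma \ref{cover}, $\pi$ is birational.

The general curve of $F$ avoids any given finite subset of $X$, so its lift $\Gamma'\subset Y$ has square $2p-2$. Let $n\le 2p-2$ be the square of $f'(C)=\pi'_*\Gamma'$. By the Hodge index theorem,
\[
n^2\geq\deg(\pi')\,n\,(2p-2).
\]
So $\pi'$ is birational as well. A birational map of $K3$ surfaces is an isomorphism, and $\iota=\pi'\pi^{-1}$ satisfies $f'=\iota\circ f$. This contradicts the choice of $Z$.
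\end{proof}

Two questions remain. First, is $\psi$ birational onto its image for all $g\geq12$ and $p\geq13$? This cannot extend to $g=11$ and large $p$: the space $\cM_{11}$ is unirational \cite{CR}, while every component of $\cV_{p,1,11}$ dominates a variety of general type \cite{GHS}. Since $\dim W=2g-22$, the conclusion of Theorem \ref{corank} requires $g\geq14$, so $g=12$ and $13$ would need a different argument. Second, do the theorems hold on every component? This would follow from the conjectured irreducibility of the universal Severi varieties, which we have not used.

\end{document}
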